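\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\wA}{\widetilde A}
\newcommand{\wI}{\widetilde I}
\newcommand{\fb}{\mathfrak b}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Tame and Wild Special Multiserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a finite combinatorial criterion that decides whether an arbitrary special multiserial algebra is tame or wild. For self-injective algebras the criterion becomes one inequality at each vertex of the quiver. In the symmetric case it recovers Duffield's classification.
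\end{abstract}

\section{Introduction}
By Drozd's theorem \cite{Drozd}, a finite dimensional algebra over an algebraically closed field is either tame or wild. Deciding between the two is usually the first step in the study of a class of algebras, since it tells us whether a description of the indecomposable modules can be expected.

Special biserial algebras are always tame \cite{WW}. If their defining condition on relations is kept, but any number of arrows is allowed at a vertex, one obtains the special multiserial algebras of von H\"ohne and Waschb\"usch \cite{vHW}. This class contains all algebras with radical square zero, the canonical algebras and the almost gentle algebras, and both representation types occur in it. Green and Schroll identified its symmetric members with the Brauer configuration algebras \cite{GS}, and Duffield determined which of these are tame \cite{Duffield}.

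Several related results are known. Li and Liu introduced fractional Brauer configurations, which give self-injective special multiserial algebras that need not be symmetric \cite{LL1}; the finer representation types in the biserial case are treated in \cite{LL3,GLL}. Fonseca and Xin characterise the tame trivial extensions of monomial algebras by Euler forms \cite{FX}. For monomial algebras themselves, a Tits form criterion follows from Br\"ustle's theorem on tree algebras \cite{TameTrees} and the covering theorem of Drozd and Ovsienko \cite{DO,Drozd01}. Skowro\'nski studied algebras which are assumed to have a strongly simply connected covering \cite{Sk97}.

The aim of this paper is to settle the question for all special multiserial algebras, with no assumption of symmetry or self-injectivity and no restriction on the relations. The results are stated in Section~\ref{Main}.

The central step is in Section~\ref{Cover}. We show that the universal cover of a special multiserial algebra is always a union of finite convex strongly simply connected subcategories, and that its Galois group is torsion-free. The theorem of Br\"ustle, de la Pe\~na and Skowro\'nski \cite{BPS} therefore applies to the cover.

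To descend from the cover to the algebra we need the theorem of Drozd and Ovsienko. To our knowledge its full proof, which uses the reduction of boxes, is available only as a preprint. Section~\ref{Descent} gives a different and short proof, so that our results do not depend on that preprint.

In Section~\ref{SelfInj} we reduce the self-injective case to a quadratic form on a tree, which can be minimised explicitly. The main theorems are proved in Section~\ref{Proofs}. The classification in \cite{Duffield} is not used.

\section{The Classification Theorems}\label{Main}
Let $K$ be an algebraically closed field and let $A=KQ/I$ be a connected finite dimensional algebra, with $I$ admissible. Assume that this presentation is \emph{special multiserial}: each arrow $\alpha$ admits at most one arrow $\beta$ with $\alpha\beta\notin I$, and at most one arrow $\gamma$ with $\gamma\alpha\notin I$. We write $s(p)$ and $e(p)$ for the source and target of a path $p$, and call $p$ a \emph{zero path} if $p\in I$.

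A \emph{circuit} is a minimal set of non-zero paths that is linearly dependent in $A$. Lying in a common circuit generates an equivalence relation on the non-zero paths. Its classes with more than one element will be called \emph{bundles}. The paths of a bundle $\fb$ have a common source $s(\fb)$ and a common target $e(\fb)$. Let $r(\fb)$ be the dimension of the space of linear relations between them. A zero path is \emph{essential} if each of its proper subpaths is non-zero and lies in no bundle.

Attach a disc to $Q$ along each pair of distinct paths in the same bundle, and let $\wQ$ be the $1$-skeleton of the universal covering space of the resulting complex. Paths and bundles lift to $\wQ$. For a finitely supported vector $z$ on the vertices of $\wQ$, put
\begin{equation}\label{form}
q(z)=\sum_x z_x^2-\sum_\alpha z_{s(\alpha)}z_{e(\alpha)}+\sum_w z_{s(w)}z_{e(w)}+\sum_\fb r(\fb)\,z_{s(\fb)}z_{e(\fb)},
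\end{equation}
where $x$, $\alpha$, $w$ and $\fb$ run over the vertices, arrows, essential zero paths and bundles of $\wQ$ respectively. Hypercritical algebras and immersions are defined in Section~\ref{Prelim}.

\begin{thm}\label{ThmA}
For any special multiserial algebra $A$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $A$ is tame.
\item $q(z)\geq 0$ for every $z$ with non-negative integer entries.
\item $q(z)\geq 0$ for every such $z$ supported on a convex set of at most ten vertices.
\item No hypercritical algebra admits an immersion into $A$.
\end{enumerate}
\end{thm}

Thus tameness depends only on the quiver, the zero paths, the bundles and the numbers $r(\fb)$. The field and the coefficients of the relations play no further role. Condition (iv) is a finite test that does not require the construction of $\wQ$: hypercritical algebras have at most ten vertices, and there are only finitely many immersions of that size. In this generality the answer takes the form of a list of obstructions. We do not reproduce that list, which is contained in Unger's \cite{Unger}.

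\begin{exam}
Let $Q$ consist of $t$ paths of length two from $x$ to $y$, with distinct middle vertices. Suppose that they form one bundle and span a space of dimension $d$ in $A$. Then $\wQ=Q$, and minimising over the middle coordinates turns $q$ into
\[
(1-t/4)(z_x^2+z_y^2)+(t/2-d)z_xz_y.
\]
So $A$ is tame if and only if $t\leq4$ and $d\leq2$.
\end{exam}

For self-injective algebras there is a closed answer. We exclude those with $\rad^2A=0$, which are Nakayama algebras. Let $n(x)$ be the number of arrows with source $x$. Call a path of $Q$, zero or not, \emph{socle-free} if none of its subpaths is a non-zero element of $\soc A$. For an arrow $\alpha$, let $m(\alpha)$ be the number of socle-free paths with first arrow $\alpha$, provided that there are finitely many and that all of them end at vertices $y$ with $n(y)\leq2$. Otherwise put $m(\alpha)=\infty$.

\begin{thm}\label{ThmB}
Let $A$ be a self-injective special multiserial algebra with $\rad^2A\neq0$. Then $A$ is tame if and only if, with the convention $1/\infty=0$,
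\begin{equation}\label{ineq}
\sum_{s(\alpha)=x}\frac1{m(\alpha)+1}\;\geq\; n(x)-2\qquad\text{for every vertex }x.
\end{equation}
Equivalently, at each vertex $x$ with $n(x)\geq3$, the numbers $m(\alpha)$ form one of the tuples
\[
(1,1,m)\ \ (1\leq m\leq\infty),\quad (1,2,m)\ \ (2\leq m\leq5),\quad(1,3,3),\quad(2,2,2),\quad(1,1,1,1).
\]
\end{thm}

Suppose that $A$ is a Brauer configuration algebra and that $x$ is a polygon with at least three corners. Then $m(\alpha)$ is finite exactly when the part of the configuration attached at the corresponding corner is a multiplicity-free Brauer tree meeting $x$ only at that corner. In that case $m(\alpha)$ is the number of its edges. Theorem~\ref{ThmB} therefore specialises to \cite[Theorem 2.1]{Duffield}.

\section{Preliminaries}\label{Prelim}
Paths are composed from left to right, and modules are regarded as representations of quivers. We also use countable, locally finite quivers with ideals containing all paths of some fixed length. These define locally bounded categories.

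\subsection{Representation Type}
An algebra is \emph{tame} if in each dimension its indecomposable modules lie, up to isomorphism, in finitely many polynomial one-parameter families. This includes finite type. An algebra $A$ is \emph{wild} if there is a $K\langle a_1,a_2\rangle$-$A$-bimodule, free of finite rank on the left, whose tensor functor on finite dimensional modules preserves indecomposability and reflects isomorphism classes.

A locally bounded category is tame if every algebra obtained from it by annihilating all but finitely many vertices is tame. Equivalently, all of its finite full subcategories are tame \cite{DS86}.

\subsection{Strongly Simply Connected Algebras}
A set of vertices is \emph{convex} if it contains every path whose endpoints it contains. We use the same letter for a convex set and for the full subcategory on it.

Let $B=KQ'/I'$ with $Q'$ finite, connected and without oriented cycles. It satisfies the \emph{separation condition} if the following holds for each vertex $x$. After $x$ and its predecessors are deleted from $Q'$, distinct indecomposable summands of $\rad P(x)$ are supported on distinct connected components. The algebra $B$ is \emph{strongly simply connected} if and only if all of its connected convex subcategories satisfy this condition \cite{Sk93}. The \emph{Tits form} of $B$ is
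\[
\sum_xz_x^2-\sum_\alpha z_{s(\alpha)}z_{e(\alpha)}+\sum_{x,y}r_{xy}z_xz_y,
\]
where $r_{xy}$ is the dimension of the $(x,y)$-component of $I'/(JI'+I'J)$, and $J$ is the arrow ideal.

A \emph{hypercritical} algebra is a concealed algebra of a minimal wild hereditary tree algebra. Such an algebra is wild, has at most ten vertices, and has a Tits form that takes a negative value on some non-negative vector; see \cite{BPS,Unger}.

\begin{thm}[\cite{BPS}]\label{BPSthm}
For a strongly simply connected algebra, the following are equivalent: it is tame; its Tits form is non-negative on all non-negative integer vectors; it has no convex hypercritical subcategory.
\end{thm}

We also need the following result, in which $\widehat B$ denotes the repetitive category.

\begin{thm}[\cite{DerTrees}]\label{TreeThm}
Let $B$ be an algebra whose quiver is a finite tree. Then $\widehat B$ is tame if and only if the Euler form of $B$ is non-negative.
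\end{thm}

\subsection{Special Multiserial Algebras}
Let $A$ be as in Section~\ref{Main}. Of two non-zero paths with the same first arrow, one is a prefix of the other. The dual statement holds for last arrows.

\begin{lem}\label{maximal}
If $p$ lies in a bundle, then $p\alpha$ and $\alpha p$ are zero in $A$ for every arrow $\alpha$. Hence each arrow is the first arrow of at most one path lying in a bundle, and the last arrow of at most one such path.
\end{lem}
\begin{proof}
Let $\sum c_ip_i=0$ be the relation given by a circuit, and suppose that some $p_i\alpha$ is non-zero. The non-zero paths $p_i\alpha$ are distinct and are suffixes of one another. If $w$ is the shortest, then $(c+u)w=0$ for some $c\in K^*$ and $u\in\rad A$. This gives $w=0$, a contradiction. The other side is dual.
\end{proof}

The ideal $I$ is spanned by the zero paths and the relations within single bundles. By Lemma~\ref{maximal}, their lifts span an ideal $\wI$ of $K\wQ$. The category $\wA=K\wQ/\wI$ is the \emph{universal cover} of \cite{MP}. It is again special multiserial, and its bundles are the lifts of those of $A$. The group $G$ of deck transformations acts freely on its vertices, and $\wA/G=A$.

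\begin{defn}\label{imm}
An \emph{immersion} of a finite dimensional algebra $B$ into $A$ consists of a presentation $B=KQ'/I'$ and a morphism of quivers $\pi\colon Q'\to Q$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\pi$ is injective on the arrows with a given source, and on those with a given target.
\item A linear combination of parallel paths lies in $I'$ if and only if its image lies in $I$.
\item If $\pi(p)$ lies in a bundle, then every path of that bundle lifts to a path parallel to $p$.
\end{enumerate}
\end{defn}

By (a) and (b), there are only finitely many immersions with a given number of vertices. The covering map restricts to an immersion on each finite convex subcategory of $\wA$.

\section{The Universal Cover}\label{Cover}
The aim of this section is to prove the following.

\begin{thm}\label{Structure}
Let $A$ be special multiserial.
\begin{enumerate}[label=(\alph*)]
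\item $\wQ$ has no oriented cycles, and each finite set of its vertices lies in a finite connected convex set.
\item Each finite connected convex subcategory of $\wA$ is strongly simply connected, and its Tits form is the restriction of $q$.
\item The group $G$ is torsion-free.
\end{enumerate}
\end{thm}

Lemma~\ref{maximal} shows that the bundles define a cycle-free presentation in the sense of Adian. The next two lemmas adapt Remmers' treatment of such presentations by diagrams \cite{Remmers}.

By van Kampen's lemma \cite{LS}, every closed walk in $\wQ$ is the boundary of a \emph{diagram}. This is a finite contractible planar complex whose edges are labelled by arrows of $\wQ$, and each of whose $2$-cells is bounded by two distinct paths of one bundle. A corner at a vertex is a \emph{source corner} if both of its edges point away from the vertex, a \emph{sink corner} if both point towards it, and \emph{mixed} otherwise. Each $2$-cell has exactly one source corner and one sink corner. We always choose diagrams with as few $2$-cells as possible.

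\begin{lem}\label{nosource}
No interior vertex of such a diagram is a source or a sink. The quiver $\wQ$ has no oriented cycles.
\end{lem}
\begin{proof}
Suppose that an interior vertex is a source. The two sides of a $2$-cell have different first arrows, so the vertex has degree at least two. An edge at this vertex therefore separates the source corners of two different cells. By Lemma~\ref{maximal}, the cells are labelled by pairs $\{p,p'\}$ and $\{p,p''\}$ from the same bundle, where $p$ begins with the label of that edge. Deleting the edge gives a region whose boundary freely reduces to that given by $\{p',p''\}$. This can be filled with at most one cell, contrary to minimality. Sinks are dual.

Now suppose that an oriented cycle bounds a diagram with $V$ vertices, $E$ edges and $F$ cells. There are $2E$ corners, counting the exterior ones. All exterior corners are mixed, so exactly $2E-2F$ corners are mixed. At each vertex the number of mixed corners is even. It is also positive, by the first paragraph for interior vertices and by the exterior corners for the others. So $2E-2F\geq2V$, which contradicts $V-E+F=1$.
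\end{proof}

We may thus partially order the vertices of $\wQ$ by writing $x\leq y$ if there is a path from $x$ to $y$. The intervals $[x,y]$ are convex.

\begin{lem}\label{source}
Let $C$ be a convex set, possibly infinite, and let $x$ be a source of $C$. Let $\beta\neq\beta'$ be arrows from $x$ whose targets are joined by a walk in $C\setminus\{x\}$. Then $\beta$ and $\beta'$ are the first arrows of two paths of one bundle, and this bundle is contained in $C$.
\end{lem}
\begin{proof}
Take a diagram for the closed walk formed by $\beta$, the given walk and $\beta'^{-1}$. By Lemma~\ref{nosource}, each interior vertex lies on a directed path between boundary vertices. By convexity, the whole diagram maps into $C$.

The boundary passes only once through the base vertex, which is labelled $x$. So there is only one exterior corner there, and it lies between $\beta'$ and $\beta$. Since $x$ is a source of $C$, all the other corners at this vertex are source corners of cells. Consecutive edges around it are therefore first arrows of paths in a common bundle, which lies in $C$ by convexity. By Lemma~\ref{maximal} all these bundles coincide.
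\end{proof}

The next argument is of a kind familiar from Garside theory.

\begin{lem}\label{interval}
Every interval of $\wQ$ is finite.
\end{lem}
\begin{proof}
Say that a vertex has \emph{depth at most $n$} if some path from it to a fixed vertex $y$ is a concatenation of $n$ non-zero paths, possibly trivial. We claim that if $x$ has depth at most $n$ and $x\leq x'\leq y$, then so has $x'$. As non-zero paths have bounded length and $\wQ$ is locally finite, this proves the lemma.

Use induction on $n$, the case $n=0$ being clear. It suffices to treat the case of an arrow $\beta\colon x\to x'$. Write the given path as $uw$, where $u$ is non-zero and $w$ is a concatenation of $n-1$ non-zero paths. If $u$ is trivial we use induction, and if $u$ begins with $\beta$ we delete $\beta$.

Otherwise, apply Lemma~\ref{source} to $[x,y]$. It gives a bundle $\fb$ with $e(\fb)\leq y$, containing a path $\beta p$ and a path with the same first arrow as $u$. The latter path is maximal, so it has $u$ as a prefix. Thus $e(u)\leq e(\fb)\leq y$, and $e(\fb)$ has depth at most $n-1$ by induction. Since $p$ is non-zero, $x'$ has depth at most $n$.
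\end{proof}

\begin{proof}[Proof of Theorem~\ref{Structure}]
(a) Enlarge the given set to a finite connected set $S$. The union of the intervals $[x,y]$ with $x,y\in S$ is connected and convex, and it is finite by Lemma~\ref{interval}.

(b) Let $C$ be finite, connected and convex, and let $x\in C$. Call two arrows from $x$ in $C$ equivalent if they are equal or begin two paths of a bundle contained in $C$. Linear relations between non-zero paths occur only within bundles. So the radical of the projective $C$-module $P(x)$ is the direct sum of the submodules generated by the equivalence classes.

These submodules are indecomposable. For a single arrow, the submodule is uniserial. For a bundle $\fb$, the paths have pairwise disjoint sets of intermediate vertices. Indeed, if two of them shared an intermediate vertex $y$, then Lemma~\ref{source} applied to $[x,y]$ would give $e(\fb)\leq y$. An endomorphism of the submodule therefore acts by one scalar along each path of $\fb$, and these paths are eigenvectors at $e(\fb)$. Eigenspaces are independent, so all paths of a circuit have the same scalar. Hence the endomorphism is a scalar.

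Deleting the proper predecessors of $x$ from $C$ leaves a convex set in which $x$ is a source. By Lemma~\ref{source}, different summands lie in different components once $x$ is also deleted. So $C$ satisfies the separation condition. The same applies to its connected convex subsets, and $C$ is strongly simply connected.

For the Tits form, let $I'$ be the ideal defining $C$. It is the direct sum of the span of the zero paths and the spaces of relations of the bundles. Let $\sum c_pp$ be a relation in a bundle and $\alpha$ an arrow. For all but at most one $p$, the last arrow of $p$ followed by $\alpha$ is already zero, so that $p\alpha\in JI'$. Every path of a bundle occurs in some relation, so $p\alpha\in JI'+I'J$ for every path $p$ in a bundle. The same holds for $\alpha p$. It follows that $JI'+I'J$ is spanned by the zero paths that are not essential. This gives \eqref{form}.

(c) For a finite convex set $C$, let
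\[
\chi(C)=\#\{\text{vertices of }C\}-\#\{\text{arrows of }C\}+\sum_{\fb\subseteq C}(|\fb|-1).
\]
We claim that $\chi(C)=1$ if $C$ is connected. Remove a source $x$, leaving connected convex components $C_1,\dots,C_k$. By Lemma~\ref{source}, the arrows from $x$ to a given $C_i$ form exactly one equivalence class in the sense of (b). Each class, together with its bundle if it has one, contributes $-1$. So $\chi(C)=1-k+\sum\chi(C_i)=1$ by induction.

Let $g\in G$ have finite order. Starting the construction in (a) from a $g$-invariant set $S$ gives a $g$-invariant finite connected convex set $C$. The group $\langle g\rangle$ acts freely on its vertices, arrows and bundles. So the order of $g$ divides $\chi(C)=1$.
\end{proof}

\section{Galois Coverings of Tame Algebras}\label{Descent}
In this section $R=K\wQ/\wI$ denotes any locally bounded category as in Section~\ref{Prelim}, not necessarily special multiserial.

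\begin{thm}[Drozd and Ovsienko \cite{DO,Drozd01}]\label{CoverThm}
Let a torsion-free group $G$ act on $(\wQ,\wI)$, freely on the vertices. Then $R$ is tame if and only if $R/G$ is tame.
\end{thm}

That $R$ is tame when $R/G$ is tame was proved in \cite{DS85}. We prove the converse. As in the work of Dowbor and Skowro\'nski \cite{DS87}, we study the indecomposable summands of pulled-up modules and their stabilisers. Lemma~\ref{cyclic} is essentially Dowbor's theorem on stabilisers \cite{Dowbor}, and we include a short proof.

\subsection{Counting Parameters}
In each dimension, the properties of families that define tameness and wildness are first order statements. They therefore persist under extensions of algebraically closed fields. By Drozd's dichotomy, such an extension does not change the representation type. So throughout this section we may assume that $K$ is uncountable.

We count parameters by transcendence degree, as in \cite{BR}. Let $k\subset K$ be a countable subfield. An element with a finite orbit under $\Aut(K/k)$ is algebraic over $k$, and $\Aut(K/k)$ is transitive on algebraically independent tuples of a given length. If $R$ is defined over $k$, then $\omega\in\Aut(K/k)$ acts on modules through their matrix entries, and we write $\omega N$ for the image of $N$.

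If $R$ is tame, we always take $k$ so large that countably many one-parameter families containing all finite dimensional indecomposables are defined over $k$. Then:
\begin{equation}\label{onepar}
\text{each such indecomposable has a model over $k(s)$ for some $s\in K$.}
\end{equation}

\begin{lem}\label{count}
Suppose that an $R$-module $N(a,b)$ is assigned to every pair $(a,b)$ of $n\times n$ matrices, for all $n$, so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\dim N(a,b)\leq Cn$ for a constant $C$.
\item $\omega N(a,b)\cong N(\omega a,\omega b)$ for all $\omega$ fixing a given countable subfield $k$.
\item Each isomorphism class of modules arises from only finitely many simultaneous conjugacy classes of pairs.
\end{enumerate}
Then $R$ is not tame.
\end{lem}
\begin{proof}
Suppose that $R$ is tame, and enlarge $k$ to an infinite field satisfying \eqref{onepar}. Let $a$ be diagonal with distinct entries in $k$. Let $b_{1j}=1$ for $j\geq2$, and let the other $n^2-n+1$ entries of $b$ be algebraically independent over $k$. Two pairs of the form $(a,\omega b)$ are conjugate only if they are equal.

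The module $N(a,b)$ has at most $Cn$ indecomposable summands, so it has a model over a field $k'$ of transcendence degree at most $Cn$ over $k$. By (b) and (c), $b$ has a finite orbit under $\Aut(K/k')$. Hence $n^2-n+1\leq Cn$, which is false for large $n$.
\end{proof}

The following is an instance of the cleaving method of \cite{BGRS}.

\begin{lem}\label{immwild}
If a wild algebra $B$ admits an immersion into a special multiserial algebra $A$, then $A$ is wild.
\end{lem}
\begin{proof}
For a $B$-module $Y$, put $(\pi_*Y)_x=\bigoplus_{\pi(x')=x}Y_{x'}$, with the arrows acting through their lifts. By Definition~\ref{imm}(b) and (c), this is an $A$-module. By (b), composition with $\pi$ takes an $A$-module $X$ to a $B$-module $\pi^*X$. By (a), the summands $Y_{x'}\subseteq(\pi^*\pi_*Y)_{x'}$ form a direct summand of $\pi^*\pi_*Y$ isomorphic to $Y$. Hence $\pi_*$ is finite-to-one on isomorphism classes. Apply Lemma~\ref{count} to $\pi_*Y(a,b)$, where $Y(a,b)$ comes from a bimodule exhibiting the wildness of $B$.
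\end{proof}

\subsection{Locally Finite Dimensional Modules}
For the rest of the section, $R$ is tame and $A=R/G$. By annihilating all but finitely many orbits of vertices, we may assume that $A$ is finite dimensional.

We consider $R$-modules $L$ with every $L_x$ finite dimensional. Each is a direct sum of indecomposable modules with local endomorphism rings \cite{DS87,BCB}. Let $L$ be indecomposable and $\varphi\in\End L$. The generalised eigenspaces of $\varphi$ decompose $L$, so the maps $\varphi_x$ with $L_x\neq0$ have a single common eigenvalue $\rho(\varphi)$. We call it the \emph{residue} of $\varphi$. The map $\rho\colon\End L\to K$ is an algebra homomorphism, and it can be read off at any one vertex of the support.

Applying $\rho$ to matrix entries assigns a residue in $\Hom_K(V,V')$ to each morphism $V\otimes L\to V'\otimes L$, for finite dimensional spaces $V$ and $V'$. If the morphism is invertible at one vertex of the support, then its residue is invertible.

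A \emph{morphism on $S$} is a morphism between the restrictions of two modules to the full subquiver on a set $S$. We write $L_S$ for the submodule of $L$ generated by the spaces $L_x$ with $x\in S$. It agrees with $L$ on $S$, and it is finite dimensional if $S$ is finite.

\begin{lem}\label{ML}
Given two locally finite dimensional representations of a countable quiver and a finite set $S$, there is a finite set $S'\supseteq S$ such that every morphism on $S'$ agrees on $S$ with a globally defined morphism.
\end{lem}
\begin{proof}
Exhaust the quiver by finite sets, starting with $S$. The spaces of morphisms on these sets form an inverse system of finite dimensional spaces. The images in each term stabilise, and the stable images form a surjective system.
\end{proof}

Pulling up identifies finite dimensional $A$-modules with locally finite dimensional $G$-equivariant $R$-modules. Let $M$ be the pull-up of an indecomposable $A$-module $X$. Let $L$ be an indecomposable summand of the $R$-module $M$, let $\Sigma$ be its support, and put $H=\{g\in G:gL\cong L\}$.

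\begin{lem}\label{cyclic}
The group $H$ has finitely many orbits on $\Sigma$, and it is trivial or infinite cyclic.
\end{lem}
\begin{proof}
Fix a vertex $x$. If $gx\in\Sigma$, then $g^{-1}L$ is a summand of $M$ that is non-zero at $x$. There are at most $\dim M_x$ such summands up to isomorphism. So $g$ lies in one of finitely many cosets $Hg$, which proves the first claim.

Regard $\Sigma$ as a connected graph with its path metric, and fix $o\in\Sigma$. The group $H$ is finitely generated and has the same growth as $\Sigma$. If the spheres around $o$ have bounded size, then $H$ has at most linear growth. It is then virtually cyclic \cite{WvdD}, and so cyclic, being torsion-free. We suppose instead that the spheres are arbitrarily large, and derive a contradiction.

By Lemma~\ref{ML} and the first claim, there is $r$ such that every endomorphism of $L$ on a ball $B(x,r)$ of $\Sigma$ agrees on $B(x,1)$ with a global one. A morphism on a set $S$ thus has a residue at each $x$ with $B(x,r)\subseteq S$, and the residues at adjacent such vertices are equal.

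Let all paths of length $\ell_0$ be zero, and put $c=2r+\ell_0$. On a sufficiently large sphere around $o$, choose $x_1,\dots,x_5$ at mutual distances greater than $2c$. Let $P_i$ be a geodesic from $o$ to $x_i$, and let $S_i$ be its $r$-neighbourhood. For $i\neq j$, the distance from $x_i$ to $P_j$ exceeds $c$, since a point of $P_j$ within $c$ of $x_i$ would also be within $c$ of $x_j$. Hence $L_{S_j}$ and $L_{B(o,r)}$ vanish on $B(x_i,r)$.

Given endomorphisms $a,b$ of $U=K^n$, let $V=U\oplus U$. Let $V_1,\dots,V_5$ be the two summands and the graphs of $1$, $a$ and $b$. Put
\[
N(a,b)=V\otimes L_{B(o,r)}+\sum_{i=1}^5V_i\otimes L_{S_i}\;\subseteq\;V\otimes L.
\]
This module equals $V\otimes L$ on $B(o,r)$, contains $V_i\otimes L$ on $S_i$, and equals $V_i\otimes L$ on $B(x_i,r)$.

An isomorphism $N(a,b)\to N(a',b')$ has an invertible residue $\psi\in\End_KV$ at $o$. On $S_i$ it restricts to a morphism $V_i\otimes L\to V\otimes L$, whose residue is constant along $P_i$. Comparing $o$ with $x_i$ gives $\psi V_i\subseteq V_i'$ for all $i$. So $(a,b)$ and $(a',b')$ are conjugate. Taking $k$ to contain the matrix entries of $L$, we contradict Lemma~\ref{count}.
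\end{proof}

Since $H$ is free, we can and do make $L$ an $H$-equivariant module. Then $E=\Hom_R(L,M)$ and $E'=\Hom_R(M,L)$ are $KH$-modules, and $(f',f)\mapsto\rho(f'f)$ is an invariant pairing. Denote its kernels by $\rad E$ and $\rad E'$. The quotients by these kernels are non-zero, dual to each other, and finite dimensional, since the pairing can be computed at one vertex.

\begin{lem}\label{split}
The $KH$-submodules $\rad E\subseteq E$ and $\rad E'\subseteq E'$ are direct summands.
\end{lem}
\begin{proof}
We may assume that $H=\langle h\rangle$ is infinite. By duality it is enough to treat $E$.

\emph{Step 1: a direct summand of $E$.}
Let $T$ consist of $\Sigma$ and its neighbours in $\wQ$. Morphisms from or to $L$ are the same as morphisms on $T$. Choose $t\colon T\to\mathbb Z$ with $t(hx)=t(x)+1$. By a morphism on an interval $\Delta$ we mean a morphism on the finite set $t^{-1}(\Delta)$, and we abbreviate $L_{t^{-1}(\Delta)}$ to $L_\Delta$.

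Let $E^\vee$ be the space of linear forms on $E$ that depend on finitely many components $f_x$. It is a finitely generated $K[h^{\pm1}]$-module. Its dual is $E$, because each equation defining $E$ involves finitely many components. The torsion submodule $\Theta$ of $E^\vee$ is a finite dimensional direct summand. So $E_0=\Theta^\perp$ is a direct summand of $E$ of finite codimension. (This is the controllable part of $E$ in the sense of linear systems theory.) We will show that $E_0=\rad E$.

As $\Theta$ is finite dimensional and $h$-stable, there is $\ell$ such that the class $[f]\in E/E_0$ is determined by the restriction of $f$ to any one interval $[j,j+\ell]$, $j\in\mathbb Z$. Conversely, if a form is determined by each interval of some fixed length, then its translates span a finite dimensional space, so it lies in $\Theta$. This description shows that $E_0$ is stable under composition with $\End L$. It also shows that the forms $f\mapsto\rho(f'f)$ lie in $\Theta$, so that $E_0\subseteq\rad E$.

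Suppose that $E_0\neq\rad E$. Then $\rad E/E_0$ is a non-zero finite dimensional module over the local algebra $\End L$. Choosing an element of its socle, we obtain $f\in E$ with
\begin{equation}\label{frules}
[f]\neq0,\qquad [f\varphi]=\rho(\varphi)[f]\quad(\varphi\in\End L),\qquad \rho(f'f)=0\quad(f'\in E').
\end{equation}

\emph{Step 2: invariants of morphisms on intervals.}
By Lemma~\ref{ML} and periodicity, there is $w$ such that a morphism $L\to M$, $M\to L$ or $L\to L$ on $[j-w,j+\ell+1+w]$ agrees on $[j,j+\ell+1]$ with a global one. Consecutive intervals of the latter form overlap in an interval of length $\ell$. Therefore, on any sufficiently long interval, a morphism $L\to M$ has a well-defined class in $E/E_0$, and a morphism $L\to L$ has a well-defined residue. Both are unchanged by restriction to sufficiently long subintervals, and \eqref{frules} remains true for $\varphi$ and $f'$ defined on such an interval. We extend both invariants entrywise to matrices of morphisms.

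Multiply $t$ by a small positive constant. We may then assume that every interval of length $1$ is sufficiently long. We may also assume that $L_\Delta$ and $M_\Delta$ vanish at all $x\in T$ for which $t(x)$ has distance at least $1$ from $\Delta$.

\emph{Step 3: a wild family.}
Let $a,b$ be endomorphisms of $U=K^n$, and let $V=U^5$. Let $F_i$ be the sum of the first $i$ summands of $V$, and $F^i$ the sum of the last $i$. Define $\delta\colon V\to U^3$ by
\[
\delta(u_1,\dots,u_5)=(u_3-u_1-u_2,\;u_4-u_1-au_2,\;u_5-u_1-bu_2).
\]
Let $Z=(V\otimes L)\oplus(U^3\otimes M)$, with projections $\pi_1,\pi_2$. Embed $V\otimes L$ in $Z$ in two ways, by $\iota=(1,0)$ and by $\gamma=(1,\delta\otimes f)$. With $c_i=13-2i$, put
\[
N(a,b)=\sum_{i=1}^5\iota\big(F_i\otimes L_{[-c_i,1]}\big)+\sum_{i=1}^5\gamma\big(F^i\otimes L_{[-1,c_i]}\big)+U^3\otimes M_{[-1,1]}\;\subseteq\;Z.
\]
This module equals $Z$ on $[-1,1]$. It equals $\iota(F_i\otimes L)$ on $[-c_i,1-c_i]$, and $\gamma(F^i\otimes L)$ on $[c_i-1,c_i]$. Note that $c_5=3$.

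Let $\varphi\colon N(a,b)\to N(a',b')$ be an isomorphism, and use primes for the data of the second pair. Then $\varphi\iota$ is defined on $[-3,1]$, and its restriction to $F_i\otimes L$ is defined on $[-c_i,1]$. Let $\psi$ be the residue of $\pi_1\varphi\iota$. Computing on $[-3,-2]$ shows that $\psi$ is invertible and that $[\pi_2\varphi\iota]=0$. Computing on $[-c_i,1-c_i]$ shows that $\psi F_i\subseteq F_i$.

On $[-1,1]$, the difference $\pi_1\varphi\gamma-\pi_1\varphi\iota$ is $\delta\otimes f$ followed by a morphism $U^3\otimes M\to V\otimes L$. Its residue is zero by \eqref{frules}. So $\pi_1\varphi\gamma$ also has residue $\psi$, and computing on $[c_i-1,c_i]$ gives $\psi F^i\subseteq F^i$. Thus $\psi$ is block diagonal.

On $[2,3]$ we have $\pi_2\varphi\gamma=(\delta'\otimes f)\pi_1\varphi\gamma$. Hence $[\pi_2\varphi\gamma]=\delta'\psi\otimes[f]$ by \eqref{frules}. But $\gamma$ and $\iota$ agree on $(\Ker\delta)\otimes L$, and $[\pi_2\varphi\iota]=0$. Since $[f]\neq0$, it follows that $\psi(\Ker\delta)\subseteq\Ker\delta'$. The elements of $\Ker\delta$ are the vectors $(u,v,u+v,u+av,u+bv)$. So the five blocks of $\psi$ are equal, and they conjugate $(a,b)$ to $(a',b')$. Taking $k$ to contain the entries of $L$, $M$ and $f$, we contradict Lemma~\ref{count}.
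\end{proof}

\subsection{The Indecomposable Modules of the Quotient}
For a finite dimensional $KH$-module $J$, let
\[
\Ind(J\otimes L)=\bigoplus_{gH\in G/H}g(J\otimes L).
\]
By Lemma~\ref{cyclic}, only finitely many summands are non-zero at each vertex. So this $G$-equivariant module is a finite dimensional $A$-module, and the sum is also a product. Consequently, $H$-equivariant morphisms between $J\otimes L$ and $M$, in either direction, extend to $G$-equivariant morphisms between $\Ind(J\otimes L)$ and $M$.

\begin{lem}\label{induced}
The module $X$ is a direct summand of $\Ind(J\otimes L)$ for some finite dimensional indecomposable $KH$-module $J$.
\end{lem}
\begin{proof}
Let $J$ be an indecomposable summand of $E/\rad E$, and let $J^*$ be the dual summand of $E'/\rad E'$. By Lemma~\ref{split} they lift to $E$ and $E'$. The lifts are $H$-equivariant morphisms $J\otimes L\to M\to J\otimes L$ whose composite has residue $1_J$. Extend them to morphisms of $A$-modules $i\colon\Ind(J\otimes L)\to X$ and $p\colon X\to\Ind(J\otimes L)$.

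Assign to an endomorphism of $\Ind(J\otimes L)$ the residue of its component $J\otimes L\to J\otimes L$. This assignment is multiplicative, because every composite $L\to gL\to L$ with $g\notin H$ has residue zero. It sends $pi$ to $1_J$. So neither $pi$ nor $ip$ is nilpotent. As $X$ is indecomposable, $ip$ is invertible.
\end{proof}

\begin{lem}\label{rigid}
If $k$ satisfies \eqref{onepar}, then there is $s\in K$ such that $\omega L\cong L$ for all $\omega\in\Aut(K/k(s))$.
\end{lem}
\begin{proof}
If $H$ is trivial, then $L$ is finite dimensional and \eqref{onepar} applies. So let $H$ be infinite. Partition $\Sigma$ into finite layers $\Sigma_j$, $j\in\mathbb Z$, such that arrows join only equal or consecutive layers and some element of $H$ maps each $\Sigma_j$ to $\Sigma_{j+1}$.

Let $W=\prod_{x\in\Sigma_0}\Hom_K(L_x,(\omega L)_x)$. Its dimension $d$ does not depend on $\omega$. By equivariance, a morphism $L\to\omega L$ is a two-sided sequence in $W$ whose consecutive pairs lie in a fixed subspace of $W\times W$. The elements of $W$ that can be continued $j$ steps to the right form a decreasing chain of subspaces, each determined by the previous one. The chain is therefore constant from $j=d$ on, and the same holds on the left. So a morphism on $S=\Sigma_{-d}\cup\dots\cup\Sigma_d$ agrees on $\Sigma_0$ with a global one. This also applies to morphisms $\omega L\to L$. If $L$ and $\omega L$ are isomorphic on $S$, we obtain global morphisms in both directions whose composites have residue $1$. Then $L\cong\omega L$.

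Choose $S'\supseteq S$ as in Lemma~\ref{ML}, for endomorphisms of $L$. Every idempotent endomorphism of $L_{S'}$ has a single eigenvalue on $S$, so it is $0$ or $1$ there. Hence some indecomposable summand $Y$ of the finite dimensional module $L_{S'}$ agrees with $L$ on $S$. By \eqref{onepar}, $Y$ has a model over some $k(s)$. For $\omega$ fixing $k(s)$, the modules $L$ and $\omega L$ are then isomorphic on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CoverThm}]
Suppose that $R$ is tame and $A$ is wild. The pairs
\[
\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad\begin{pmatrix}p_1&1\\p_2&p_3\end{pmatrix}
\]
yield a polynomial family $X_p$, $p\in K^3$, of pairwise non-isomorphic indecomposable $A$-modules. Take a countable field $k$ that satisfies \eqref{onepar} and over which this family is defined. Let $p$ have algebraically independent coordinates over $k$. Choose $L$ and $H$ for $X=X_p$, and choose $s$ as in Lemma~\ref{rigid}. Let $k_1\supseteq k(s)$ be a countable field over which $L$ and its equivariant structure are defined.

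Two of the coordinates of $p$ are algebraically independent over $k(s)$. Choose $\omega\in\Aut(K/k(s))$ taking them to elements that are algebraically independent over $k_1$. The pull-up of $X_{\omega p}$ has $\omega L\cong L$ as a summand. By Lemma~\ref{induced}, $X_{\omega p}$ is a summand of some $\Ind(J\otimes L)$. Here $J$ is given by a single Jordan block, with eigenvalue $\lambda$ say, so $\Ind(J\otimes L)$ is defined over $k_1(\lambda)$. This module has only finitely many summands up to isomorphism. So $\omega p$ has a finite orbit under $\Aut(K/k_1(\lambda))$, and is algebraic over $k_1(\lambda)$. This contradicts the choice of $\omega$.
\end{proof}

\section{Self-Injective Special Multiserial Algebras}\label{SelfInj}
Let $A$ be as in Theorem~\ref{ThmB}. Its left and right socles coincide, and each indecomposable projective module, on either side, has a simple socle.

No arrow lies in $\soc A$. Indeed, such an arrow $x\to y$ would be the only arrow out of $x$ and the only arrow into $y$. All arrows into $x$ or out of $y$ would then lie in the socle too, and connectedness would give $\rad^2A=0$. So each arrow $\alpha$ has a unique successor $\sigma\alpha$ with $\alpha\cdot\sigma\alpha\neq0$, and $\sigma$ is a permutation of the arrows.

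Let $d(\alpha)\geq2$ be the length of the longest non-zero path that begins with $\alpha$. This path spans $\soc P(s(\alpha))$. None of its proper suffixes lies in the socle, so $d(\sigma\alpha)\geq d(\alpha)$. Thus $d$ is constant on the orbits of $\sigma$. The permutation $\nu\alpha=\sigma^{d(\alpha)}\alpha$ commutes with $\sigma$ and preserves $d$, and the source of $\nu\alpha$ depends only on $s(\alpha)$. So $\nu$ is an automorphism of $Q$, and it preserves $n$ and $m$. By Lemma~\ref{maximal}, $A/\soc A$ is monomial. Its non-trivial non-zero paths are the paths $\alpha\cdot\sigma\alpha\cdots\sigma^{j-1}\alpha$ with $1\leq j<d(\alpha)$.

Fix a vertex of $Q$. Let $\Gamma$ be the tree whose vertices are the socle-free paths $u$ starting there, with an arrow $u\to u\alpha$, labelled $\alpha$, whenever $u\alpha$ is socle-free. Let $B$ be the quotient of $K\Gamma$ by the paths of length two whose labels $\alpha,\beta$ satisfy $\beta\neq\sigma\alpha$. We call the maximal non-zero paths of $B$ \emph{threads}. A thread whose first label is $\alpha$ has $d(\alpha)$ vertices. The threads through $u$ correspond bijectively to the arrows of $Q$ with source $e(u)$: to a thread we assign the successor of its label entering $u$, or its first label if it starts at $u$. We write $n(u)=n(e(u))$ for their number.

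The quiver $\widehat Q$ of $\widehat B$ has vertices $(u,j)$, with $j\in\mathbb Z$. It has a copy of $\Gamma$ for each $j$, and a connecting arrow $(u',j)\to(u,j+1)$ for each thread from $u$ to $u'$; compare \cite{AlmostGentle}. The copies of a thread with $d$ vertices are thereby joined into an infinite line. The definition of $\widehat B$ shows that $\widehat B/\soc\widehat B$ is monomial, and that its non-zero paths are those of length less than $d$ along such a line.

Define $\widehat Q\to Q$ as follows. Send $(u,j)$ to $\nu^je(u)$, and send the $j$-th copy of an arrow labelled $\alpha$ to $\nu^j\alpha$. For a thread with first label $\alpha$, send the connecting arrow leaving level $j$ to $\nu^j\sigma^{d(\alpha)-1}\alpha$. This map is bijective on the arrows leaving each vertex. It commutes with taking successors, so it is also bijective on the arrows entering each vertex. Hence it is a covering of quivers, and it preserves the lengths $d$.

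\begin{prop}\label{Cartan}
The algebra $A$ is tame if and only if the form
\[
c(y)=\sum_{\text{threads }\theta}\Big(\sum_{u\in\theta}y_u\Big)^2-\sum_u\big(n(u)-2\big)y_u^2
\]
is non-negative on all finitely supported real vectors indexed by the vertices of $\Gamma$.
\end{prop}
\begin{proof}
Factoring out the socle of $A$ or $\widehat B$ removes only the indecomposable projective-injective modules. By the covering above, $A/\soc A$ and $\widehat B/\soc\widehat B$ have the same universal cover. It is a tree with zero relations, and both Galois groups are free. By Theorem~\ref{CoverThm}, $A$ is tame if and only if $\widehat B$ is tame.

The latter holds if and only if $\widehat{B'}$ is tame for every finite subtree $B'$ of $B$. By Theorem~\ref{TreeThm}, this means that the Euler form of every $B'$ is non-negative. In the basis of indecomposable projectives, that form is $\sum_{u,v}\dim\Hom(P(u),P(v))\,y_uy_v$, which equals $c(y)/2$.
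\end{proof}

The incidence graph of the vertices and threads of $\Gamma$ is a tree. Removing a vertex $u$ leaves one \emph{branch} for each arrow $\alpha$ with source $e(u)$. The vertices of $\Gamma$ in this branch correspond bijectively to the socle-free paths beginning with $\alpha$, and the correspondence preserves $n$. To see this, lift such a path to $\widehat Q$, starting at $(u,0)$, and project it to $\Gamma$. It moves cyclically along a thread with $d$ vertices by between $1$ and $d-1$ steps, then does the same along a different thread, and so on. Each vertex of the branch is the endpoint of exactly one such route.

Let $c_\alpha$ be the sum of the terms of $c$ indexed by the threads and vertices in this branch. Then
\begin{equation}\label{branches}
c(y)=\sum_{s(\alpha)=e(u)}c_\alpha(y)-\big(n(u)-2\big)y_u^2,
\end{equation}
and the forms $c_\alpha$ have only the variable $y_u$ in common.

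\begin{lem}\label{branchmin}
Fix $y_u$. If $m(\alpha)$ is finite, then the minimum of $c_\alpha$ is $y_u^2/(m(\alpha)+1)$. Otherwise the infimum of $c_\alpha$ is at most $0$.
\end{lem}
\begin{proof}
Suppose first that $n(v)\leq2$ for every vertex $v$ in the branch. Form a rooted tree whose nodes are the threads of the branch and its vertices with $n=1$. Each vertex $v$ of the branch gives an edge, joining its two threads if $n(v)=2$, and joining its thread to the node $v$ if $n(v)=1$. The root is the thread through $u$. To each node attach the sum of the $y_v$ over the incident edges, adding $y_u$ at the root. Then $c_\alpha$ is the sum of the squares of these numbers.

Let the coordinates vary on a subtree with $m$ edges containing the root, and vanish elsewhere. The numbers at its $m+1$ nodes are constrained only by the condition that their alternating sum is $y_u$. So the minimum is $y_u^2/(m+1)$. This proves the claim for finite branches, and for infinite ones on letting $m$ grow.

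Otherwise, choose a vertex $v$ of the branch with $n(v)\geq3$, as near to $u$ as possible. Assign the values $\pm y_u$ alternately to the vertices on the route from $u$ to $v$ in the incidence graph. The threads and intermediate vertices on this route then contribute zero. In each of the other $n(v)-1$ threads through $v$, choose a vertex $w\neq v$ and put $y_w=-y_v/2$. Set all other coordinates to zero. Each $w$, together with its threads, contributes $y_u^2/2$. Hence
\[
c_\alpha(y)=\Big(\frac{n(v)-1}2-\big(n(v)-2\big)\Big)y_u^2\leq0.\qedhere
\]
\end{proof}

\section{The Proofs of the Main Theorems}\label{Proofs}
\begin{proof}[Proof of Theorem~\ref{ThmA}]
(i)$\Rightarrow$(iv): Hypercritical algebras are wild, so this is Lemma~\ref{immwild}.

(iv)$\Rightarrow$(ii): By Theorem~\ref{Structure}, the support of $z$ lies in a finite convex strongly simply connected subcategory $C$ of $\wA$, whose Tits form is the restriction of $q$. Every convex subcategory of $C$ admits an immersion into $A$, so none is hypercritical. Theorem~\ref{BPSthm} gives $q(z)\geq0$.

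(ii)$\Rightarrow$(iii): This is immediate.

(iii)$\Rightarrow$(i): A convex hypercritical subcategory of $\wA$ would have at most ten vertices and would support a non-negative vector $z$ with $q(z)<0$. So there is none. By Theorems~\ref{Structure} and~\ref{BPSthm}, every finite connected convex subcategory of $\wA$ is tame, and these subcategories exhaust $\wA$. Hence $\wA$ is tame. The group $G$ is torsion-free by Theorem~\ref{Structure}(c), so $A$ is tame by Theorem~\ref{CoverThm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
The covering $\widehat Q\to Q$ is surjective, so every vertex of $Q$ has the form $\nu^je(u)$. It is therefore enough to consider \eqref{ineq} at the vertices $e(u)$.

($\Rightarrow$): If $A$ is tame, then $c\geq0$ by Proposition~\ref{Cartan}. Put $y_u=1$ in \eqref{branches} and minimise over each branch separately. Lemma~\ref{branchmin} gives \eqref{ineq}.

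($\Leftarrow$): Assume \eqref{ineq}. If there is a vertex $u$ with $n(u)\geq3$ at which every $m(\alpha)$ is finite, then $c\geq0$ by \eqref{branches} and Lemma~\ref{branchmin}.

Otherwise, at every $u$ with $n(u)\geq3$ some $m(\alpha)$ is infinite. Each of the remaining terms of \eqref{ineq} is at most $1/2$. This forces $n(u)=3$, and $m=1$ on the other two branches. Each of these two branches consists of a thread $\{u,w\}$ and a vertex $w$ with $n(w)=1$, and contributes
\[
(y_u+y_w)^2+y_w^2\geq y_u^2/2.
\]
Together they compensate for the term $-y_u^2$. Such branches are disjoint for different $u$, and all remaining terms of $c$ are squares. So again $c\geq0$. In both cases $A$ is tame by Proposition~\ref{Cartan}.

Finally, \eqref{ineq} holds automatically when $n(x)\leq2$. Since $m(\alpha)\geq1$, its solutions with $n(x)\geq3$ are exactly the tuples listed in the theorem.
\end{proof}

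\end{document}
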